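\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\pre}[1]{{}^{\bullet}#1}
\newcommand{\post}[1]{#1^{\bullet}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\ACK}{\textsf{ACKERMANN}}

\title{Free-Choice Time Petri Nets:\\ Boundedness Is Decidable, Coverability Is Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Time Petri nets (TPN) attach a firing interval to every transition of a Petri net. They are Turing powerful, because deadlines can resolve a conflict according to whether a place is empty. Free-choice nets under the multi-enabling semantics lack this mechanism, and Akshay, H\'elou\"et and Phawade proved that their firability and termination problems are decidable.

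We settle the other three classical problems for this class. Coverability is undecidable, even for nets with fixed delays and no choices at all. Reachability is undecidable, even when the target is a single token. Boundedness is decidable and \ACK-complete for nets that cannot fire immediate transitions forever.

The choice of semantics is essential: under the single-server semantics, we show that all five problems are undecidable already for communication-free nets.
\end{abstract}

\section{Introduction}

This paper concerns the verification of concurrent systems that have both deadlines and unbounded buffers. A standard model for them is Merlin's \emph{time Petri net} (TPN)~\cite{Mer74}. Each transition has an interval that says how long it must be enabled before it can fire. Time cannot pass beyond the end of that interval while the transition remains enabled.

Deadlines give zero tests. Let a fast transition consume from places $p$ and $q$, and a slow one from $p$ alone. Then the slow one wins only when $q$ is empty. As a result, reachability, coverability and boundedness are undecidable for TPN~\cite{JLL77}, and the usual state-space constructions terminate only on bounded nets~\cite{BD91}.

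\emph{Free-choice} nets~\cite{DE95} forbid this pattern: transitions that share an input place share all of them. Akshay, H\'elou\"et and Phawade~\cite{AHP16} studied free-choice TPN under the \emph{multi-enabling} semantics, where a transition enabled several times has one clock per enabling. They showed that firability and termination are decidable, by reduction to an untimed net. This method does not apply to coverability, reachability or boundedness, which depend on the tokens present at one moment and hence on the relative speeds of different parts of the net. To our knowledge these three problems have remained open.

\paragraph{Our contributions.}
Coverability is undecidable for free-choice TPN (Theorem~\ref{thm:cover}). This holds even if no place has two output transitions, every interval is $[0,0]$ or $[1,1]$, and the target has two tokens. Two is optimal, since covering one token is a firability question. Reachability is undecidable already for a target with one token (Theorem~\ref{thm:reach}).

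Our main result is that boundedness is nevertheless decidable, and \ACK-complete (Theorem~\ref{thm:bounded}). The upper bound assumes that the net cannot fire immediate transitions forever; forced infinite sequences of zero duration are also excluded in~\cite{AHP16}. The proof shows that timing can keep a place bounded only if the place lies on no cycle. It also shows that, in a bounded net, all such places feeding the same strongly connected component hold nearly the same number of tokens, so that they behave like a single counter. Without time, boundedness is in \textsf{EXPSPACE}~\cite{Rac78}.

Finally, we consider the \emph{single-server} semantics, with one clock per transition. Here all five problems are undecidable, even if every transition has just one input place (Theorem~\ref{thm:single}).

\paragraph{Related research.}
Multi-enabling semantics for TPN are developed in~\cite{BoD01,BLR13}. Decidable classes of unbounded TPN have also been obtained by dropping urgency~\cite{RS09} or by restricting where it applies~\cite{AGH16}. Timed basic parallel processes~\cite{CHT19} are communication-free nets with clocks on tokens and no urgency, and have decidable reachability. A lower bound of~\cite{CHT19} uses one target token to fix the moment of observation, as we do in Section~\ref{sec:undec}.

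Describing a timed net by its cumulative firing counts under a fixed routing is classical in performance evaluation~\cite{BFG96,GHM03}. Directing all choices towards one cluster is a standard device for free-choice nets~\cite{DE95}. Subtraction was eliminated from iterated $(\max,+)$ programs by Balaji et al.~\cite{BKNPS19}, following Allender, Krebs and McKenzie. Lemma~\ref{lem:positive} is a version of that idea.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:undec} treats coverability and reachability, Section~\ref{sec:bounded} boundedness, and Section~\ref{sec:single} the single-server semantics. Section~\ref{sec:concl} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Time Petri nets.}
A TPN $\net$ has a finite set $P$ of places, a finite set $T$ of transitions, and an initial marking $M_0\in\N^P$. Each transition $t$ has a non-empty preset $\pre t\subseteq P$, a postset $\post t\subseteq P$, and a non-empty real interval $I(t)$ with endpoints in $\N\cup\{\infty\}$, each open or closed. We identify sets of places with $0/1$ markings and write transitions in the form $p+q\tr{I}r$. In the \emph{untimed net}, $t$ can fire at any marking $M\ge\pre t$ and leads to $M-\pre t+\post t$.

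The net is \emph{free-choice} if any two presets are equal or disjoint. Two special cases are \emph{choice-free} nets, where distinct transitions have disjoint presets, and \emph{communication-free} nets, where all presets are singletons. A \emph{cluster} of a free-choice net is a maximal set $c$ of transitions with a common preset $\pre c$. Its \emph{degree} at $M$ is $\min_{p\in\pre c}M(p)$, and its set of permitted ages is
\[
D_c=\bigcap_{t\in c}\{x\ge 0 : x\le y\text{ for some }y\in I(t)\}.
\]
The cluster and its transitions are \emph{immediate} if $D_c=\{0\}$.

\paragraph{Multi-enabling semantics.}
A \emph{configuration} of a free-choice TPN consists of a marking and, for each cluster, a queue of \emph{instances} whose length is the degree of the cluster. Every instance has a real \emph{age}. Initially the marking is $M_0$ and all ages are $0$. The possible steps are the following.
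\begin{description}
\item[Delay:] All ages increase by the same amount, provided that the ages in each cluster $c$ stay in $D_c$.
\item[Firing:] A transition $t\in c$ can fire if the oldest instance of $c$ has its age in $I(t)$. This instance is removed and the marking $M$ becomes $M-\pre t+\post t$. Every queue that is now shorter than its degree receives a new instance of age $0$.
\end{description}
For general nets one keeps a queue per transition, and fires and disables instances oldest first~\cite{BLR13,AHP16}. In a free-choice net the queues within a cluster then coincide, which gives the definition above. We use this semantics everywhere except in Section~\ref{sec:single}.

A \emph{run} is a sequence of steps from the initial configuration. A net is \emph{well-timed} if no infinite run consists, from some point on, only of firings of immediate transitions. This holds in particular if no cycle of the net consists of immediate transitions alone, as is the case for every net that we construct.

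\paragraph{Decision problems.}
Given a net and a target marking $M$, \emph{reachability} asks whether some run reaches $M$, and \emph{coverability} whether some run reaches a marking $M'\ge M$. \emph{Boundedness} asks whether only finitely many markings are reachable. \emph{Firability} asks whether a given transition fires in some run, and \emph{termination} whether every run has finitely many firings.

A bound is \emph{Ackermannian} if it has the form $\mathrm{Ack}(f(n))$, where $n$ is the input size, $f$ is primitive recursive, and $\mathrm{Ack}$ is any of the usual variants of the Ackermann function. Applying a primitive recursive function to such a bound gives a quantity that again has such a bound. \ACK{} is the class of problems decidable in Ackermannian time, with hardness under primitive recursive reductions~\cite{Sch16}.

\paragraph{Counter machines.}
A \emph{two-counter machine} has instructions $0,\dots,m$, with $m\ge1$. It starts at instruction $0$ with both counters zero and halts at instruction $m$. Every other instruction is either an \emph{increment}, which adds one to a counter and jumps, or a \emph{test}. A test takes one branch if its counter is zero, and otherwise decrements the counter and takes another branch. It is undecidable whether such a machine halts, and also whether its counters stay bounded~\cite{Min67,JLL77}.

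\section{Coverability and Reachability}\label{sec:undec}

A choice-free net cannot branch on the contents of a place. However, its firing counts can add and take minima, and a marking reveals the difference of two counts. This suffices for undecidability.

\begin{theorem}\label{thm:cover}
Coverability is undecidable for choice-free TPN with intervals $[0,0]$ and $[1,1]$ and targets with two tokens.
\end{theorem}

We first express halting as a property of a monotone recurrence. A \emph{term} is built from variables and the constants $0,1$ using $+$, $-$ and $\min$. It is \emph{positive} if it does not use $-$.

\begin{lemma}\label{lem:positive}
From a two-counter machine one can compute positive terms $F=(F_1,\dots,F_d)$ in variables $x_1,\dots,x_d$ with the following property. Let $v(0)=\vec 0$ and $v(n+1)=F(v(n))$. The machine halts if, and only if, $v_1(n)>v_2(n)$ for some $n$.
\end{lemma}

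\begin{proof}
Encode a configuration by the two counter values and bits $s_1,\dots,s_m$, where $s_j=1$ when $j$ is the current instruction. Let $s_0$ abbreviate $1-s_1-\dots-s_m$. The initial configuration is then the zero vector.

Each branch has a term that equals $1$ if the branch is taken and $0$ otherwise. For an increment $j$ it is $s_j$. For a test $j$ on counter $\kappa$, it is $\min(s_j,\kappa)$ for the decrementing branch and $s_j-\min(s_j,\kappa)$ for the zero branch. Give instruction $m$ a branch to itself, with term $s_m$. The next value of $s_j$ is the sum of the terms of the branches leading to $j$. The next value of a counter is its old value, plus the terms of the branches incrementing it, minus the terms of those decrementing it. So one step of the machine is given by a tuple $E$ of terms.

Now replace each variable $y$ by two variables $y^+,y^-$, and each term $e$ by two positive terms $e^+,e^-$. For a constant $k$ let $k^+=k$ and $k^-=0$, and put
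\begin{align*}
(e+f)^\pm&=e^\pm+f^\pm, & \min(e,f)^+&=\min(e^++f^-,\;f^++e^-),\\
(e-f)^\pm&=e^\pm+f^\mp, & \min(e,f)^-&=e^-+f^-.
\end{align*}
By induction, $e^+-e^-$ is the value of $e$ at $y=y^+-y^-$. Take $F=(E^+,E^-)$, with the variables ordered so that $x_1=s_m^+$ and $x_2=s_m^-$. Then $v_1(n)-v_2(n)$ is the value of $s_m$ after $n$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Take $F$ from Lemma~\ref{lem:positive}. For every occurrence $e$ of a subterm in $F_1,\dots,F_d$, create a transition $t_e$ with interval $[0,0]$ and its own input places:
\begin{itemize}
\item if $e$ is a constant $k$, one place, which initially holds $k$ tokens;
\item if $e=x_i$, one place, filled by the transition $u_i$ defined below;
\item if $e=f+g$, one place, filled by both $t_f$ and $t_g$;
\item if $e=\min(f,g)$, two places, one filled by $t_f$ and the other by $t_g$.
\end{itemize}
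The output of $t_{F_i}$ passes through a chain of two transitions with interval $[1,1]$, the second of which is $u_i$. In addition, $u_1$ fills a place $p$ and $u_2$ fills a place $q$. Finally add
\[
p+q\tr{[0,0]}\emptyset,\qquad k_0\tr{[1,1]}k_1,\qquad k_1\tr{[0,0]}k_2,\qquad k_2\tr{[1,1]}k_0,
\]
with one initial token in $k_0$. The net is choice-free. Only finitely many firings happen at each instant, so it has runs of every duration.

The transitions $t_e$ and $u_i$ fire only at even times. We claim that at every time in $(2n,2n+2)$, each $u_i$ has fired $v_i(n)$ times and each $t_e$ has fired $e(v(n))$ times. The statement about $t_e$ follows from the one about the $u_i$ by induction on $e$, since time passes only when no $t_e$ is enabled. The statement about $u_i$ is clear for $n=0$. It passes from $n$ to $n+1$ because $u_i$ repeats each firing of $t_{F_i}$ exactly two time units later.

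Hence $p$ is marked at time $2n+1$ exactly when $v_1(n)>v_2(n)$. The place $k_1$ is marked momentarily at every odd time, and at no other time. So $p+k_1$ is coverable if, and only if, the machine halts.
\end{proof}

For reachability the net must also dispose of all its working tokens. If we let them leave by a free choice, they may leave too early and spoil the computation. The next construction forces them all to leave at the same instant.

\begin{theorem}\label{thm:reach}
Reachability is undecidable for free-choice TPN with intervals $[0,0]$, $[0,1]$ and $[1,1]$ and targets with one token.
\end{theorem}

\begin{proof}
Consider finite systems of equations in variables $x_1,\dots,x_d$, where $d\ge1$ and each side of an equation is a sum of distinct expressions among $1$, $x_i$ and $\binom{x_i}{2}$. Solvability over $\N$ is undecidable by Matiyasevich's theorem~\cite{Mat70}. Indeed, products can be expressed through $\binom{x+y}{2}=\binom x2+\binom y2+xy$, and repeated summands can be avoided with fresh variables.

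Create a place for each side of each equation, with one initial token if the side contains $1$. Each equation has a transition with interval $[0,0]$ that consumes from its two side places and produces nothing. Let $X_i$ and $Y_i$ be the sets of side places containing $x_i$ and $\binom{x_i}2$, respectively. For each variable add a place $w_i$ with one token, two empty places $u_i,v_i$, and the following transitions with interval $[1,1]$:
\begin{align*}
w_i&\to w_i, & \mathit{grow}_i:\ u_i&\to u_i+v_i+X_i, & \mathit{count}_i:\ v_i&\to v_i+Y_i,\\
w_i&\to u_i, & u_i&\to e, & v_i&\to e.
\end{align*}
We call a firing that fills the common place $e$ an \emph{exit}. Lastly, add a place $q$ with one token, empty places $r,g,f,\bot$, and the transitions
\begin{align*}
e+q&\tr{[0,0]}r, & r&\tr{[0,0]}\emptyset, & \mathit{lead}:\ r&\tr{[0,0]}f+g,\\
g&\tr{[0,1]}g+q, & g&\tr{[0,1]}\emptyset, & f&\tr{[0,0]}\bot.
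\end{align*}
The target is the single token $f$.

Suppose that a run reaches the target at time $s$. Nothing consumes from $\bot$, so $\mathit{lead}$ has fired exactly once. It fired at time $s$, since time cannot pass while $f$ is marked. Assume that the first exit happens at a time $s'<s$. Before time passes beyond $s'$, the token of $q$ moves to $r$ and is removed from there by the transition other than $\mathit{lead}$. Now $q$, $r$ and $g$ are all empty. They stay empty, because every transition that fills one of them also consumes from one of them. Then $\mathit{lead}$ never fires, a contradiction. So all exits happen at time $s$.

At the end, $w_i$, $u_i$ and $v_i$ are empty. Thus the token of $w_i$ enters $u_i$ at time $s-1-x_i$ for some $x_i\in\N$, and $\mathit{grow}_i$ fires exactly at the times $s-x_i,\dots,s-1$. The token that it puts in $v_i$ at time $s-j$ fires $\mathit{count}_i$ exactly $j-1$ times before its exit. So $\mathit{grow}_i$ fires $x_i$ times and $\mathit{count}_i$ fires $\binom{x_i}{2}$ times. All side places end up empty, hence these $x_i$ solve the system.

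Conversely, given a solution, take an integer $s>1+\max_i x_i$ and follow the schedule just described, emptying side places in pairs whenever possible. At time $s$ perform all exits, move one token from $e$ to $r$, and fire $\mathit{lead}$. In the same instant, let $g$ supply one token to $q$ for every token left in $e$, remove $g$, and discard the contents of $e$ and $q$ through $r$. Only $f$ remains.
\end{proof}

\section{Boundedness}\label{sec:bounded}

\begin{theorem}\label{thm:bounded}
Boundedness of well-timed free-choice TPN is \ACK-complete.
\end{theorem}

To see how time affects boundedness, consider a producer and a consumer
\begin{equation}\label{eq:pc}
a\tr{[1,1]}a+b,\qquad b+r\tr{[1,1]}r,
\end{equation}
with $k\ge1$ tokens in $a$ and $l$ tokens in $r$. The untimed net is unbounded, whereas the timed net is bounded exactly when $k\le l$. The place $b$, which is kept bounded by timing, lies on no cycle.

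For the upper bound we compute a number $B^*$ such that, \emph{if} the net is bounded, no place ever holds more than $B^*$ tokens. We first show that places on cycles must be bounded already in the untimed net (Lemma~\ref{lem:cyclic}). We then bound the other places, one strongly connected component at a time (Lemmas~\ref{lem:trivial}--\ref{lem:buffer}). The lower bound is Lemma~\ref{lem:hard}.

\paragraph{Normal form.}
Fix a well-timed free-choice TPN $\net$. A transition $t\in c$ with $I(t)\cap D_c=\emptyset$ never fires, and we delete it; this is the pruning of~\cite{AHP16}. The set $D_c$ is unchanged, because it is the smallest of the nested sets in its definition, and the transition contributing that set survives. From now on, ``untimed'' refers to the pruned net. To every place $p$ without output transitions we add $p\tr{[0,\infty)}\emptyset$. This affects neither boundedness nor well-timedness, and now each place lies in the preset of exactly one cluster.

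For $t\in c$, the set $I(t)\cap D_c$ is a non-empty final segment of $D_c$. So there is an age $\theta_c\in D_c$ at which \emph{every} transition of $c$ can fire, and which is positive unless $c$ is immediate. We call such a $\theta_c$ a \emph{firing age}. It can be chosen at least as large as any given element of $D_c$.

\paragraph{The cluster graph.}
Draw an edge from cluster $c$ to cluster $d$ if a transition of $c$ fills a place of $\pre d$. A \emph{component} is a strongly connected component of this graph. It is \emph{trivial} if it contains no edge. The places of a component are the input places of its clusters. Such a place is \emph{cyclic} if a transition of the same component fills it, and a \emph{buffer} otherwise.

A set $U$ of clusters is \emph{initial} if it is closed under predecessors. We write $\net_U$ for the net formed by these clusters and their input places. Every run of $\net$ projects to a run of $\net_U$.

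\paragraph{Routings.}
A \emph{routing} $\pi$ assigns to each cluster $c$ an infinite sequence $\pi_c$ of its transitions. A run or an untimed firing sequence \emph{follows} $\pi$ if its firings in each cluster $c$ form a prefix of $\pi_c$. Its \emph{count vector} $n$ lists the lengths of these prefixes. The vector determines the marking reached:
\[
M_n(p)=\In_p(n)-n(c)\qquad\text{for }p\in\pre c,
\]
where $\In_p(n)$ is $M_0(p)$ plus the number of tokens put in $p$ by these prefixes. The function $\In_p$ is monotone in $n$. In a run with count vector $n$, the total number of instances created in $c$, including the initial ones, is $\min_{p\in\pre c}\In_p(n)$.

\begin{lemma}\label{lem:max}
The count vectors of the untimed firing sequences that follow a given routing are closed under pointwise maximum.
\end{lemma}

\begin{proof}
Fire a sequence with vector $n$, and then replay a second sequence, skipping the firings already performed. After replaying a prefix with vector $m$, the current vector is $\max(n,m)$. Suppose that the next firing is in $c$ and is not skipped, so that $m(c)\ge n(c)$. It is enabled, since $\In_p(\max(n,m))\ge\In_p(m)>m(c)$ for all $p\in\pre c$.
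\end{proof}

The next lemma is the only place where we use that $\net$ is well-timed.

\begin{lemma}[Extension]\label{lem:ext}
Let $U$ be initial, let $\rho$ be a finite run of $\net_U$ of duration $\tau$, and let $\pi$ be a routing of $\net$ followed by $\rho$. Fix firing ages $\theta_c$ for $c\notin U$. Then $\net$ has a finite run that follows $\pi$, projects to $\rho$ up to splitting delays, and has the following property. An instance of $c\notin U$ created at time $s$ fires at time $s+\theta_c$ if $s+\theta_c<\tau$, and does not fire otherwise.
\end{lemma}

\begin{proof}
Execute $\rho$ in $\net$. Whenever $\rho$ requires more time to pass and the oldest instance of some $c\notin U$ has age $\theta_c$, first fire the next transition of $\pi_c$. These firings do not affect $\net_U$, and the ages in each $c\notin U$ stay in $[0,\theta_c]\subseteq D_c$. So this builds a run of $\net$.

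Suppose that the construction never finishes, and let $s^*\le\tau$ be the supremum of the firing times. From some point on, $s^*$ is closer than every positive $\theta_c$. Non-immediate instances outside $U$ that are created after this point never fire. Hence only finitely many non-immediate firings occur. After a positive delay no immediate cluster has an instance, so the next firing is non-immediate. Thus the run ends in an infinite sequence of immediate firings, contradicting well-timedness.
\end{proof}

\paragraph{Cyclic places.}
\emph{From here until the end of Lemma~\ref{lem:buffer}, we assume that $\net$ is bounded.}

\begin{lemma}\label{lem:cyclic}
Every cyclic place is bounded in the untimed net.
\end{lemma}

\begin{proof}
A cyclic place $p$ lies on a cycle $p=p_1,t_1,p_2,\dots,p_k,t_k,p_{k+1}=p$, where $p_i\in\pre t_i$ and $p_{i+1}\in\post{t_i}$. Take a shortest one. The $t_i$ belong to distinct clusters, since otherwise the cycle could jump from some $p_i$ to a later $t_j$. Let $\Gamma=\{p_1,\dots,p_k\}$.

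Let $\sigma$ be an untimed firing sequence with count vector $n$. Take a routing that starts with the choices of $\sigma$ and afterwards always selects $t_i$ in the cluster of $t_i$. Fix firing ages with maximum $\Theta$. Apply Lemma~\ref{lem:ext} to $U=\emptyset$ and a delay longer than $|\sigma|\Theta$, and let $n'$ be the count vector of the resulting run.

We show by induction that this run performs the $j$-th firing of $\sigma$ by time $j\Theta$. Say it is the $h$-th firing in cluster $c$. Once the previous $j-1$ firings have been performed, every place of $\pre c$ has received at least $h$ tokens, counting the initial ones. So the $h$-th instance of $c$ has been created, and it fires within $\Theta$ time units. It follows that $n'\ge n$.

Each firing counted in $n'-n$ either takes no token from $\Gamma$, or is some $t_i$, which takes one and returns at least one. Therefore $M_n(p)\le\sum_{q\in\Gamma}M_{n'}(q)$. The marking $M_{n'}$ is reachable in $\net$, so this sum is bounded independently of $\sigma$.
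\end{proof}

Let $B_0$ be the largest finite entry in the Karp--Miller tree~\cite{KM69} of the untimed net. It bounds the initial marking and every place that is bounded in the untimed net. The tree can be computed in Ackermannian time~\cite{McA84,FFSS11}. By Lemma~\ref{lem:cyclic},
\begin{equation}\label{eq:B0}
\text{no untimed firing sequence leaves more than $B_0$ tokens in a cyclic place.}
\end{equation}

\paragraph{Loops.}
Call two configurations \emph{equivalent} if they have the same marking and their ages, listed queue by queue, lie in the same clock region~\cite{AD94} for the largest finite endpoint in $\net$. We allow one extra clock, which is never tested, to take part in this comparison. As for timed automata, equivalence is a time-abstract bisimulation.

A \emph{loop} is a segment of a run between two equivalent configurations. A loop can be \emph{pumped}: its firings can be repeated any number of times, and then followed by the remaining firings of the run. The delays may change, but the final configuration is equivalent to the original one.

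Let $R(B)$ bound the number of classes of configurations with at most $B$ tokens per place, in $\net$ and in every net obtained from it by deleting places and clusters. Such configurations have at most $|T|B$ instances, so $R(B)$ can be taken elementary in $B$ and the size of $\net$. We will use the following pigeonhole argument.
\begin{itemize}
\item[$(*)$] Give each transition a weight in $\{-1,0,1\}$. A run of weight at least $R$ that visits at most $R$ classes contains a loop of positive weight.
\end{itemize}
Indeed, two of the first configurations at which the weight equals $0,1,\dots,R$ are equivalent.

\paragraph{Buffers.}
Order the components topologically. Let $S$ be a component and $U$ the union of the earlier ones. Assume that $B\ge B_0$ bounds the places of $\net_U$ in all runs of $\net$. By Lemma~\ref{lem:ext}, it also bounds them in all runs of $\net_U$. Put $R=R(B)$.

The buffers of $S$ are filled only by $U$. For a buffer $b$ of $S$ and a finite run $\rho$ of $\net_U$, we write $\In_b(\rho)$ for $M_0(b)$ plus the number of tokens that the firings of $\rho$ put in $b$.

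\begin{lemma}\label{lem:trivial}
If $S=\{c\}$ is trivial, then its places never hold more than $2B_0+2R$ tokens.
\end{lemma}

\begin{proof}
Let a run of $\net$ reach $M$ and project to the run $\rho$ of $\net_U$. For $p,q\in\pre c$ we have $M(p)-M(q)=\In_p(\rho)-\In_q(\rho)$. No loop of $\rho$ increases this difference: otherwise we could pump it and apply Lemma~\ref{lem:ext}, contradicting boundedness. By $(*)$, $M(p)-M(q)\le B_0+R$. It remains to show that the degree of $c$ at $M$ is at most $B_0+R$.

Suppose that it is larger. At most $B_0$ of the current instances are initial. So at least $R+1$ of them were created by firings in $\rho$, and each firing creates at most one. Start the extra clock at the first of these firings. Its final value is the age of an instance, and so belongs to $D_c$. Two of the configurations of $\rho$ that directly follow these firings are equivalent. This gives a loop that fills some $p\in\pre c$.

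For any $k$, pumping yields a run of $\net_U$ with a final part of some duration $w\in D_c$ that puts at least $k$ tokens in $p$. Extend it by Lemma~\ref{lem:ext} with $\theta_c\ge w$. No instance of $c$ created in the final part fires. So $c$ consumes at most as many tokens as $p$ had received before that part, and at least $k$ tokens remain in $p$. This contradicts boundedness.
\end{proof}

Now let $S$ be non-trivial, so that each of its clusters has a cyclic input place. A \emph{mixed run} is a pair $(\rho,\sigma)$, where $\rho$ is a finite run of $\net_U$, $\sigma$ is a sequence of transitions of $S$, and the firings of $\rho$ followed by $\sigma$ form an untimed firing sequence of $\net$. Thus $U$ obeys the timing constraints and $S$ ignores them. Every finite run of $\net$ gives a mixed run with the same final marking on the places of $S$: postpone the firings of $S$ and drop those of later components.

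Mixed runs can make the buffers of $S$ arbitrarily large, as $\eqref{eq:pc}$ shows. The key point is that they cannot make two buffers drift apart.

\begin{lemma}\label{lem:steer}
There is a constant $C$ such that $M(b)-M(b')\le C$ for all buffers $b,b'$ of $S$ and every marking $M$ reached by a mixed run.
\end{lemma}

\begin{proof}
Let $(\rho,\sigma)$ reach $M$, and let $b\in\pre c_0$ and $b'\in\pre d$. We direct all further choices towards $d$, so that $S$ stalls soon after $b'$ runs out. For each $c\in S\setminus\{d\}$, choose a cluster $c'\in S$ closer to $d$, a transition $t_c\in c$, and a place $p_c\in\post{t_c}\cap\pre{c'}$. The place $p_c$ is cyclic. Take a routing that starts with the choices of $(\rho,\sigma)$ and afterwards always selects $t_c$ in each such $c$.

Let $n$ be the count vector of $(\rho,\sigma)$. Let $n'$ be the count vector of an extension of $\rho$ that follows this routing, given by Lemma~\ref{lem:ext}. By Lemma~\ref{lem:max}, $n''=\max(n,n')$ is the count vector of an untimed firing sequence. The vector $\Delta=n''-n$ is non-negative and vanishes on $U$.

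For $c\in S\setminus\{d\}$, \eqref{eq:B0} gives $B_0\ge M_{n''}(p_c)\ge\Delta(c)-\Delta(c')$. Summing along the chosen path from $c_0$ to $d$, we get $\Delta(c_0)\le\Delta(d)+|S|B_0$. Only $U$ fills $b'$, so $0\le M_{n''}(b')=M(b')-\Delta(d)$. Only $U$ fills $b$, so
\[
M_{n'}(b)\ \ge\ M_{n''}(b)\ =\ M(b)-\Delta(c_0)\ \ge\ M(b)-M(b')-|S|B_0 .
\]
The marking $M_{n'}$ is reachable in the bounded net $\net$, and the claim follows.
\end{proof}

The constant $C$ depends on the unknown bound of $\net$. Pumping replaces it by a computable one.

\begin{lemma}\label{lem:balance}
Lemma~\ref{lem:steer} holds with the constant $K=B_0+R+(B_0+1)^{|P|}$.
\end{lemma}

\begin{proof}
Let $(\rho,\sigma)$ reach $M$. Let the weight $W(\sigma)$ be the number of firings in $\sigma$ that consume from $b'$, minus the number that consume from $b$. Then
\[
M(b)-M(b')=\bigl(\In_b(\rho)-\In_{b'}(\rho)\bigr)+W(\sigma).
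\]
Any pumped version of $\rho$, paired with the empty sequence, is a mixed run. So every loop of $\rho$ puts equally many tokens in all buffers of $S$, by Lemma~\ref{lem:steer}, and none in the cyclic places of $S$, by \eqref{eq:B0}. By $(*)$, the first summand is at most $B_0+R$.

If $\In_b(\rho)<B_0+R$, then $M(b)\le K$ and we are done. Otherwise $(*)$ gives a loop of $\rho$ that fills $b$. Pumping it raises all buffers of $S$ by the same arbitrarily large amount, and leaves the cyclic places of $S$ unchanged.

Along $\sigma$, the cyclic places of $S$ have at most $(B_0+1)^{|P|}$ different markings. Suppose that $W(\sigma)\ge(B_0+1)^{|P|}$. Arguing as in $(*)$, we find a factor of $\sigma$ that has positive weight and no net effect on these places. This factor can be repeated any given number of times, once the buffers have been raised far enough. The resulting mixed runs make $M(b)-M(b')$ arbitrarily large, contradicting Lemma~\ref{lem:steer}. Hence $W(\sigma)<(B_0+1)^{|P|}$.
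\end{proof}

So when one buffer of $S$ is large, all of them are, and none can delay a cluster. This lets us pump timed runs.

\begin{lemma}\label{lem:buffer}
If $S$ is non-trivial, then in runs of $\net$ its buffers never hold more than $K+B_0+R$ tokens.
\end{lemma}

\begin{proof}
Let $\net'=\net_{U\cup S}$. By Lemma~\ref{lem:ext} its reachable markings are the projections of those of $\net$, so it is bounded. Let $\net''$ be $\net'$ with the buffers of $S$ deleted. Its presets are still non-empty. Fix a buffer $b$ of $S$, and put $L=K+B_0$.

Consider a reachable configuration of $\net'$ with $M(b)\ge L$. By Lemma~\ref{lem:balance}, every buffer of $S$ holds at least $B_0$ tokens. By \eqref{eq:B0}, every cluster of $S$ has a cyclic input place with at most $B_0$ tokens. Hence forgetting the buffers of $S$ changes no degree, and gives a configuration of $\net''$, which we call the \emph{image}. If $M(b)>L$, the same applies to every successor. In that case the steps from the configuration correspond exactly to the steps from its image.

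Suppose that a run of $\net'$ reaches $M(b)=L+R+1$, and stop it when this first happens. For $v=L+1,\dots,L+R+1$, take the last configuration with $M(b)=v$. These exist and occur in increasing order, since $M_0(b)\le L$ and each step changes $M(b)$ by at most one. Their images have at most $B$ tokens per place. So two of the images, say for $v<v'$, are equivalent.

The segment between them is a loop of $\net''$. Its firings increase $M(b)$ by $v'-v$ in total, and no prefix of them decreases it. Repeat this loop forever in $\net''$. By induction on the steps, the repetitions are also possible in $\net'$ and keep $M(b)>L$. Then $b$ is unbounded in $\net'$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:bounded}]
Given any well-timed free-choice TPN, put it in normal form and compute $B_0$. Define
\[
f(B)=B+2B_0+2R(B)+(B_0+1)^{|P|},\qquad B^*=f^{|T|}(B_0).
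\]
There are at most $|T|$ components. If the net is bounded, then \eqref{eq:B0} and Lemmas~\ref{lem:trivial} and~\ref{lem:buffer} show by induction that $f^i(B_0)$ bounds the places of the first $i$ components. Thus the net is bounded if, and only if, no run puts more than $B^*$ tokens in a place. We check this by exploring the finitely many equivalence classes with at most $B^*$ tokens per place, together with their successors. The time needed is primitive recursive in $B_0$ and the size of the net, and therefore Ackermannian.
\end{proof}

\paragraph{The lower bound.}
The net \eqref{eq:pc} compares two numbers. We use it to detect that all counters of a vector addition system with states (VASS) are zero.

\begin{lemma}\label{lem:hard}
Boundedness is \ACK-hard for free-choice TPN with intervals $[1,1]$ and $[0,\infty)$.
\end{lemma}

\begin{proof}
We use two known facts. VASS reachability is \ACK-hard~\cite{CO21,Ler21}. Moreover, a reachable configuration is reachable by a run whose length is at most Ackermannian in the size of the instance~\cite{LS19}; see also~\cite[Lemma~6.2]{FYZ24}.

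We may assume that all counters are zero in the source and the target, and that each transition changes at most one counter, by $\pm1$. Add a counter with initial value $1$, which is decremented only by a new transition from the target state to a new state without successors. This gives a VASS $V$ whose counters initially sum to $1$, and the question is whether their sum can become $0$. Let $\ell$ be the Ackermannian bound on the length of a shortest such run.

We first make all runs finite, using a weak computer in the style of~\cite{MM81}. With fresh counters $x,y_0,y_1,\dots$, initially zero, define programs
\[
Q_0=(x{+}{+};\ x{+}{+}),\qquad Q_{i+1}=(x{-}{-};\ y_i{+}{+})^*;\ x{+}{+};\ (y_i{-}{-};\ Q_i)^*,
\]
where $^*$ denotes nondeterministic iteration. Each $Q_i$ is a VASS of size linear in $i$. All its runs are finite, by induction on $i$, because $Q_i$ does not change $y_j$ for $j\ge i$. Started with $x=n$, it can finish with $x=G_i(n)$, where $G_0(n)=n+2$ and $G_{i+1}(n)=G_i^{\,n}(1)$. Since $G_k(k)$ is a variant of the Ackermann function, we can compute in primitive recursive time a $k$ with $G_k(k)\ge\ell$.

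Let $V'$ increment $x$ exactly $k$ times, execute $Q_k$, and then execute $V$ while decrementing $x$ at each step. All runs of $V'$ are finite. By K\H{o}nig's lemma their lengths have a common bound $H$. The counters of $V$ can sum to $0$ in $V'$ exactly when they can in $V$.

Next we apply the usual translation to free-choice form. Create a place for each state and counter of $V'$, marked according to the initial configuration. For each transition $t$ of $V'$ and each place $p$ from which it consumes, add a private place $p_t$ and a transition $p\to p_t$. Let $t$ consume from the places $p_t$ instead. All these transitions get the interval $[0,\infty)$. If tokens in $p_t$ are counted as tokens in $p$, every run of the net yields a run of $V'$. Conversely, every run of $V'$ can be performed at time $0$, after which these transitions may stay idle forever.

Finally add \eqref{eq:pc}, with one initial token in each of $a$ and $r$. A transition that decrements a counter of $V$ also fills $a$, and one that increments a counter of $V$ also fills $r$. Then $M(r)-M(a)+1$ is always the sum of the counters of $V$.

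If this sum can become $0$, we can have $M(a)=M(r)+1$ from time $0$ on. Then $b$ gains at least one token per time unit, and the net is unbounded.

Otherwise $M(a)\le M(r)\le h$ at all times, where $h=H+1$, and only $b$ could be unbounded. Consider a segment of a run throughout which $M(b)\ge h$. In this segment the two transitions of \eqref{eq:pc} have degrees $M(a)$ and $M(r)$. For each of them, the sum of the ages of its instances stays in $[0,h]$, grows at a rate equal to the degree, and drops by exactly $1$ with each firing. So their numbers of firings are within $h$ of the time integrals of $M(a)$ and $M(r)$, respectively. Hence $b$ gains at most $2h$ tokens in the segment, and it never holds more than $3h$.

The net is thus unbounded exactly when the reachability instance is positive. The lemma follows because \ACK{} is closed under complement.
\end{proof}

\section{Single-Server Nets}\label{sec:single}

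In the \emph{single-server} semantics~\cite{BD91}, each enabled transition $t$ has one clock, whatever the number of tokens. The transition can fire when its clock is in $I(t)$, and time cannot take the clock beyond $I(t)$. Firing $t$ at a marking $M$ resets the clock of $t$ and the clocks of all transitions not enabled at $M-\pre t$. The other clocks keep their values. This allows a choice to depend on the number of tokens in a single place.

\begin{theorem}\label{thm:single}
Under the single-server semantics, firability, termination, boundedness, coverability and reachability are undecidable for communication-free TPN whose intervals have the form $[d,d]$ with $d>0$.
\end{theorem}

\begin{proof}
We simulate a two-counter machine using two kinds of places.

A \emph{server of delay $d$} is a place with one output transition, of interval $[d,d]$. Its tokens depart one at a time. Each departs $d$ time units after its own arrival or after the previous departure, whichever is later. If arrivals are at least $d$ apart, the server simply delays each token by $d$. When we say that a token is \emph{sent} to a place at a later time, we mean that it passes through a private server of the appropriate delay. These delays will be below $40$, and each private server is used at most once every $40$ time units.

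A \emph{gate} is a place with two output transitions. One has interval $[2,2]$ and produces nothing. The other has interval $[3,3]$ and produces the \emph{output} of the gate. A lone token disappears after $2$ time units, without output. If two tokens arrive together in an empty gate, one disappears after $2$ units. The other keeps the second transition enabled, so the gate gives its output after $3$ units.

Each counter is a server of delay $20$. Each instruction $j$ is a server $\ell_j$ of delay $1$, and the only initial token is in $\ell_0$. The instruction \emph{starts} when a token departs from $\ell_j$. Successive instructions will start $40$ time units apart. We maintain the following invariant when an instruction starts at time $s$. After any departure due at $s$, and not counting the tokens supplied by this instruction, each counter place holds the value of its counter, and its clock is $0$ if it is marked.

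Every instruction $j<m$ starting at time $s$ supplies one token to each counter at time $s$ and another at time $s+20$. There is one exception: a test omits the token at time $s$ for the counter it tests. A counter that receives both tokens has departures at $s+20$ and $s+40$, and keeps its value. An increment sends a further token to its counter at $s+1$, and a token to the next instruction at $s+39$. A tested counter with value $v$ has a departure at $s+20$ exactly when $v>0$. It always has one at $s+40$, after which it holds $\max(v-1,0)$ tokens. So the invariant is preserved. The order of simultaneous arrivals and departures does not matter.

It remains to select the branch of a test $j$. We give it two gates $g_j,g_j'$ and a server $h_j$ of delay $8$ that fills $g_j'$. Every departure from a counter puts a token in $g_j$ and in $h_j$, for all tests $j$ on that counter. When test $j$ starts at time $s$, it sends a token to $g_j$ at $s+20$, to $h_j$ at $s+24$, and to $g_j'$ at $s+32$.
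\begin{itemize}
\item If $v>0$, then $g_j$ receives two tokens at $s+20$ and gives its output at $s+23$. The server $h_j$ has departures at $s+28$ and $s+36$. So $g_j'$ receives lone tokens at $s+28$, $s+32$ and $s+36$, and gives no output.
\item If $v=0$, then $g_j$ receives a lone token. The server $h_j$ has a departure at $s+32$. So $g_j'$ receives two tokens at that time, and gives its output at $s+35$.
\end{itemize}
The output of $g_j$ is sent to the target instruction of the decrementing branch, and that of $g_j'$ to the target of the zero branch, in both cases arriving at $s+39$. The places $g_j,g_j',h_j$ are empty again by time $s+38$. All departures from counters happen at times congruent to $s$ modulo $20$. A departure that is not being observed by test $j$ creates only lone tokens in these places, and they vanish within $10$ time units.

The halting instruction produces nothing. After it, the counters drain and all tokens vanish. As long as the machine has not halted, some token is present and firings continue. So the following are equivalent: the machine halts; $\ell_m$ is coverable; the transition of $\ell_m$ is firable; the net terminates; the empty marking is reachable. Finally, the net is bounded exactly when the counters of the machine are.
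\end{proof}

\section{Conclusion}\label{sec:concl}

Together with~\cite{AHP16}, our results determine which of the five classical problems are decidable for well-timed free-choice TPN; see Table~\ref{tab:results}. Under multi-enabling one can decide whether such a net has finitely many reachable markings, but not whether two given places are ever marked together.

Our decision procedure has two limits. It needs well-timed nets, since Lemma~\ref{lem:ext} fails when a later component can stop time. It also needs unweighted input arcs, since Lemma~\ref{lem:cyclic} relies on a cycle never losing tokens when it is followed. We do not know whether boundedness remains decidable without these assumptions. Reachability for choice-free nets also remains open, because the proof of Theorem~\ref{thm:reach} uses choices to remove tokens.

\begin{table}[htb]
\centering\small
\begin{tabular}{l|c|c|c|c}
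 & Firability, & Boundedness & Coverability & Reachability\\
 & termination & & & \\ \hline
Multi-enabling & decidable & \ACK-complete & undecidable & undecidable\\
 & \cite{AHP16} & [Thm~\ref{thm:bounded}] & [Thm~\ref{thm:cover}] & [Thm~\ref{thm:reach}]\\ \hline
Single-server & undecidable & undecidable & undecidable & undecidable\\
 & [Thm~\ref{thm:single}] & [Thm~\ref{thm:single}] & [Thm~\ref{thm:single}] & [Thm~\ref{thm:single}]
\end{tabular}
\caption{Decision problems for well-timed free-choice TPN. The second row holds already for communication-free nets.}
\label{tab:results}
\end{table}

\end{document}
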